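\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\Var}{Var}

\title[Uniform spectral gap]{Strongly ergodic equivalence relations:\\ uniform and almost Ramanujan spectral gap}
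\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Houdayer, Marrakchi and Verraedt showed that a strongly ergodic equivalence relation that is probability measure preserving or of type $\III$ has a finite family with spectral gap in its full group. We make their theorem uniform in type $\III$. For every strongly ergodic relation of type $\III_\lambda$ and every probability measure in its measure class, two elements achieve a gap $c\sqrt\lambda$, where $c$ is an absolute constant, and $n$ elements achieve a gap $2n-n^{1/2+o(1)}$, with an error term depending only on $n$ and $\lambda$. Both exponents are optimal. In type $\III_1$, the elements can be chosen to preserve the measure up to a factor arbitrarily close to $1$. In type $\II$, we determine exactly which probability measures admit a spectral gap. Finally, we construct a strongly ergodic measure preserving relation in which no family attains the Ramanujan bound.
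\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Let $\cR$ be a countable nonsingular equivalence relation on a diffuse standard probability space $(X,\mu)$. It is \emph{strongly ergodic} \cite{Sc80} if $\mu(A_i)(1-\mu(A_i))\to0$ whenever the sets $A_i$ are asymptotically invariant under each element of the full group $[\cR]$. For $\theta\in[\cR]$, write $\theta(f)=f\circ\theta^{-1}$ and define the \emph{distortion}
\[ \dis(\theta)=\Big\|\log\frac{\mathrm d(\mu\circ\theta)}{\mathrm d\mu}\Big\|_\infty . \]
We call $\theta$ \emph{$\mu$-bounded} when its distortion is finite. Houdayer, Marrakchi and Verraedt \cite[Theorem A]{HMV17} proved that if $\cR$ is strongly ergodic, and either preserves $\mu$ or is of type $\III$, then there are $\mu$-bounded $\theta_1,\dots,\theta_n\in[\cR]$ and $\kappa>0$ with
\begin{equation}\label{eq:gap}
\|f-\mu(f)\|_2^2\le\kappa\sum_{k=1}^n\|\theta_k(f)-f\|_2^2\qquad\text{for all }f\in\rL^2(X,\mu).
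\end{equation}

Their proof is by contradiction and bounds neither $n$ nor $\kappa$. Marrakchi \cite{Ma17} and Li, Vigolo and Zhang \cite{LVZ20a,LVZ20b} later obtained local spectral gap for strongly ergodic group actions, again with constants depending on the action. In the probability measure preserving (pmp) case, one can apply the operator amplification of Jeronimo, Mittal, Roy and Wigderson \cite{JMRW22} to a family satisfying \eqref{eq:gap}. This produces almost Ramanujan families, but only of a size that is large in terms of $\cR$, and it relies on the operators $f\mapsto\theta_k(f)$ being contractions.

Denote by $\gap(\theta_1,\dots,\theta_n)$ the inverse of the best constant $\kappa$ in \eqref{eq:gap}, or $0$ if there is none. Put
\[ \gamma_n(\cR,\mu)=\sup\{\gap(\theta_1,\dots,\theta_n)\mid\theta_1,\dots,\theta_n\in[\cR]\text{ are $\mu$-bounded}\}. \]
The conclusion of \cite[Theorem A]{HMV17} is that $\gamma_n(\cR,\mu)>0$ for some $n$. One always has $\gamma_1(\cR,\mu)=0$, since one element generates a hyperfinite relation. Recall also that type $\III_0$ is incompatible with strong ergodicity. Our first main result estimates $\gamma_n$ in type $\III$, uniformly in the relation and in the measure.

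\begin{mainthm}\label{thm:A}
There are constants $c>0$ and $C_\lambda>0$, for $0<\lambda\le1$, such that every strongly ergodic equivalence relation $\cR$ of type $\III_\lambda$ on a standard probability space $(X,\mu)$ has the following properties.
\begin{itemize}
\item[(i)] $\gamma_2(\cR,\mu)\ge c\sqrt\lambda$.
\item[(ii)] For every $n\ge2$,
\[ 2n-C_\lambda\sqrt n\,e^{3\sqrt{\log n}}\le\gamma_n(\cR,\mu)\le2n-\sqrt{2n}. \]
\item[(iii)] If $\lambda=1$, then for every $\eps>0$ the lower bounds in {\rm(i)} and {\rm(ii)} are achieved by elements of distortion at most $\eps$.
\item[(iv)] If $\lambda<1$, there is a probability measure $\mu'$ equivalent to $\mu$ such that $\gamma_n(\cR,\mu')\le8n(n+1)^2\sqrt\lambda$ for all $n$.
\end{itemize}
\end{mainthm}

So in type $\III_1$, inequality \eqref{eq:gap} holds with $n=2$ and one universal $\kappa$. In type $\III_\lambda$, the best universal $\kappa$ for two elements has order exactly $\lambda^{-1/2}$. For large $n$, the best constant is $(2n-n^{1/2+o(1)})^{-1}$.

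The proof has three ingredients. In type $\III_1$ there is no invariant measure to work with, and we use a local limit theorem for the Radon--Nikodym cocycle to find averages that mix well and almost preserve $\mu$. We then apply a version of the wide zig-zag product of Ben-Aroya and Ta-Shma \cite{BT11} (see also \cite{RVW02,JMRW22}). Its output has a size independent of its input, but it lives in an amplification of $\cR$, which is harmless in type $\III$. In type $\III_\lambda$ with $\lambda<1$, a balancing argument takes us from periodic measures to arbitrary ones.

The same method applies to the amplifications $\cR^t$ of a pmp relation.

\begin{mainthm}\label{thm:B}
Let $\cR$ be a strongly ergodic pmp equivalence relation and let $n\ge2$. For all sufficiently large $t$, the relation $\cR^t$ with its invariant probability measure satisfies the bounds {\rm(i)} and {\rm(ii)} of Theorem \ref{thm:A} with $\lambda=1$. If the fundamental group of $\cR$ is nontrivial, then $\cR$ itself satisfies them for all $n\geq 2$.
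\end{mainthm}

We next consider the case excluded from \cite[Theorem A]{HMV17}, where $\cR$ is of type $\II$ and $\mu$ is not invariant. The following result completes the description of the pairs $(\cR,\mu)$ for which \eqref{eq:gap} can hold.

\begin{mainthm}\label{thm:C}
Let $\cR$ be an ergodic equivalence relation of type $\II_1$ or $\II_\infty$ with invariant measure $m$, and let $\mu=e^um$ be a probability measure, where $u:X\to\R$ is measurable. The following are equivalent.
\begin{itemize}
\item[(i)] $\gamma_n(\cR,\mu)>0$ for some $n$.
\item[(ii)] $\cR$ is strongly ergodic and there are $C,L>0$ such that for all $t\in\R$,
\begin{equation}\label{eq:tail}
\min\big(\mu\{u<t\},\,\mu\{u\ge t\}\big)\le C\,\mu\{|u-t|\le L\}.
\end{equation}
\end{itemize}
\end{mainthm}

Condition \eqref{eq:tail} is a coarse form of the isoperimetric criterion on the real line \cite{BH97}. It forces $u$ to have exponential tails. Hence every type $\II$ relation has an equivalent probability measure for which \eqref{eq:gap} fails for all $\mu$-bounded families.

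In the pmp case, Kesten's bound \cite{Ke59} gives $\gamma_n\le2n-2\sqrt{2n-1}$. The ideal form of \eqref{eq:gap} would be that some family attains this \emph{Ramanujan bound}. Our last result disproves this, already for treeable relations. It also shows that free families cannot provide a uniform constant.

\begin{mainthm}\label{thm:D}
For every $p>2$, there is a free pmp action of $\F_2$ with spectral gap whose orbit equivalence relation $\cR$ has the following properties. Let $n\ge2$, $q=2n-1$ and $\theta_1,\dots,\theta_n\in[\cR]$.
\begin{itemize}
\item[(i)] If the $\theta_k$ define a free action of $\F_n$, then $\gap(\theta_1,\dots,\theta_n)\le2n-q^{1/p}-q^{1-1/p}$.
\item[(ii)] In all cases, $\gap(\theta_1,\dots,\theta_n)<2n-2\sqrt{2n-1}$.
\end{itemize}
\end{mainthm}

The bound in (i) tends to $0$ as $p\to\infty$. We have not been able to settle the following two questions.

\begin{problem}
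Is $\gamma_2(\cR,\mu)$ bounded below by an absolute constant over all strongly ergodic pmp relations, including those with trivial fundamental group?
\end{problem}

\begin{problem}
Can the factor $e^{3\sqrt{\log n}}$ be removed from Theorem \ref{thm:A}? In Theorem \ref{thm:D}, is the supremum $\gamma_n$ itself below the Ramanujan bound?
\end{problem}

\section{Preliminaries}

\subsection{Notation}
Let $\rho:\cR\to(0,\infty)$ be the Radon--Nikodym cocycle, so that $\mu(\theta A)=\int_A\rho(x,\theta x)\rd\mu(x)$. We write $L_\theta f=\theta(f)$, $Ef=\mu(f)\one$ and $\Var(f)=\|f-Ef\|_2^2$. We put
\[ \Phi(n)=\sqrt n\,e^{3\sqrt{\log n}},\qquad
\cE_\theta(f)=\int_X|f(\theta x)-f(x)|^2\min(1,\rho(x,\theta x))\rd\mu(x). \]
A change of variables gives
\begin{equation}\label{eq:forms}
\cE_\theta(f)\le4\|f\|_2^2,\qquad\cE_\theta(f)\le\|\theta(f)-f\|_2^2\le e^{\dis(\theta)}\cE_\theta(f).
\end{equation}
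Since $\Var(f)=\min_{z\in\C}\|f-z\|_2^2$, multiplying $\mu$ by a density $h$ with $\sup h\le K\inf h$ changes every gap by a factor at most $K$.

For $[N]=\{1,\dots,N\}$, we give $X\times[N]$ the product of $\mu$ with the uniform measure, and we relate $(x,i)$ to $(y,j)$ when $(x,y)\in\cR$. If $\cR$ is ergodic and pmp, then $\cR^t$ is the restriction of this relation to $Y\times[N]$, where $N\mu(Y)=t$. The fundamental group is $\{t>0\mid\cR^t\cong\cR\}$. Strong ergodicity passes to restrictions and amplifications.

\subsection{Known facts}
Besides \cite[Theorem A]{HMV17}, we use the following.

\begin{itemize}
\item[(F1)] \cite[Theorem A.1, Corollary A.4]{HMV17} Let $\cR$ be ergodic of type $\III_\lambda$, $0<\lambda\le1$, and let $C>1/\lambda$. For non-null $A,B\subset X$ there is a partial isomorphism $\theta:A\to B$ of $\cR$ with $C^{-1}\le\rho(x,\theta x)\mu(A)/\mu(B)\le C$. For probability measures $\mu_1,\mu_2$ equivalent to $\mu$, there is $\alpha\in[\cR]$ with $C^{-1}\mu_2\le\alpha_*\mu_1\le C\mu_2$.

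In particular, in type $\III_1$ the relations on $X\times[N]$ and on $X$ are isomorphic through maps of arbitrarily small distortion.

\item[(F2)] \cite[Proposition 2.3]{Sc80} If $\cR$ is strongly ergodic, a limit in measure of $\T$-valued coboundaries is a coboundary.

\item[(F3)] If $\cR$ is ergodic of type $\III_\lambda$, $0<\lambda<1$, it has an equivalent \emph{periodic} measure $\nu$, meaning that the Radon--Nikodym cocycle of $\nu$ takes values in $\lambda^\Z$ \cite{Sc77}. If $\cR$ is strongly ergodic, then for every periodic $\nu$ all these values occur, and the kernel $\cR_\nu$ of the cocycle is strongly ergodic \cite[Theorem D]{HMV17}.

By exhaustion, whenever $0<\nu(B)=\lambda^k\nu(A)<\infty$ there is then a partial isomorphism $A\to B$ of $\cR$ with constant $\nu$-derivative $\lambda^k$. So every restriction of $\cR_\nu$ to a set of finite positive measure has $\lambda$ in its fundamental group.

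\item[(F4)] \cite[Proposition 4.6]{KST99} A Borel graph of degree at most $\Delta$ has a proper Borel colouring with $\Delta+1$ colours. Applied to the line graph, this splits the edges of a loopless multigraph of degree at most $\Delta$ into $2\Delta$ matchings. We view each matching as an involution.
\end{itemize}

\subsection{Upper bounds}
The next lemma is a version of the Alon--Boppana bound \cite{Ni91}. Here and in Section \ref{sec:ram} we use the following elementary remark: if a compactly supported positive measure on $\R$ has nonnegative moments, then the largest point of its support is also a point of largest modulus.

\begin{lemma}\label{lem:AB}
Let $\theta_1,\dots,\theta_n\in[\cR]$ be $\mu$-bounded, with gap $\gamma$. Then $\gamma\le2n-\sqrt{2n}$. If the $\theta_k$ preserve $\mu$, then on almost every orbit of the group they generate, the operator $A=\sum_k(\theta_k+\theta_k^{-1})$ has $\ell^2$-norm at most $2n-\gamma$.
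\end{lemma}

\begin{proof}
Consider the simple graph joining distinct points $x$ and $\theta_k^{\pm1}x$. Let $\xi_x\in\ell^2_\R([x]_\cR)$ be a bounded measurable field, with $\xi_x$ supported in the ball of radius $r$ around $x$. We claim that
\begin{equation}\label{eq:field}
\gamma\int\|\xi_x\|^2\rd\mu(x)\le\sum_k\int\|\xi_{\theta_k^{-1}x}-\xi_x\|^2\rd\mu(x).
\end{equation}
By (F4), there is a finite partition of $X$ separating distinct points at distance at most $2r+1$. Give its cells independent uniform signs, let $s(y)$ be the sign of the cell of $y$, and put $f(x)=\sum_y\xi_x(y)s(y)$. Taking expectations in the gap inequality for $f$ gives \eqref{eq:field} up to the error $\gamma\sum_B\zeta(B)^2$, where $B$ runs over the cells and $\zeta(B)=\int\sum_{y\in B}\xi_x(y)\rd\mu(x)$. Since $\zeta$ is a finite diffuse signed measure, refining the partition makes this error arbitrarily small.

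Let $t=(2n)^{-1/2}$ and $\xi_x=a_x\delta_x+t\sum_{y\sim x}\delta_y$, where $a_x\ge1$ is chosen so that $\|\xi_x\|^2=2$. Then $\langle\xi_x,\xi_y\rangle\ge2t$ when $x$ and $y$ are equal or adjacent. So \eqref{eq:field} gives $2\gamma\le n(4-4t)$, which is the first assertion.

In the pmp case, take $\xi_x=P(A)\delta_x$ for a real polynomial $P$. Let $\sigma$ be the average over $x$ of the spectral measures of $A$ at $\delta_x$. Then \eqref{eq:field} reads $\int(2n-\gamma-t)P(t)^2\rd\sigma(t)\ge0$. Hence $\sigma$ is supported in $(-\infty,2n-\gamma]$, and the remark above gives the second assertion.
\end{proof}

\section{Almost measure preserving averages in type $\III_1$}

Throughout this section, $\cR$ is strongly ergodic of type $\III_1$.

\begin{theorem}\label{thm:avg}
For every $\eps>0$ there are $g_1,\dots,g_D\in[\cR]$ of distortion at most $\eps$ such that $\|\frac1D\sum_iL_{g_i}-E\|\le\eps$.
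\end{theorem}

Taking powers of a family with spectral gap improves the mixing but increases the distortion. We will therefore condition a long random walk on having small total distortion. The analysis uses the perturbation method of Nagaev and Guivarc'h \cite{Na57,GH88}.

A kernel $k$ on $\cR$ acts by $Kf(x)=\sum_yk(x,y)f(y)$. The adjoint has kernel $\overline{k(y,x)}\rho(x,y)$. Decreasing a nonnegative kernel pointwise decreases its norm on $\rL^2(X,\mu)$.

\begin{lemma}\label{lem:LLT}
For all $\eps,\eta>0$ there is a self-adjoint operator $Q$ with $\|Q-E\|\le\eta$ whose kernel is nonnegative and supported on a graph of bounded degree contained in $\{|\log\rho|\le\eps\}$.
\end{lemma}

\begin{proof}
Let $(g_i)_{i\ge1}$ be a sequence in $[\cR]$ whose graphs cover $\cR$ and which contains a $\mu$-bounded family satisfying \eqref{eq:gap}. For $x\ne y$ put
\begin{equation}\label{eq:p}
p(x,y)=\min(1,\rho(x,y))\sum_{i\ge1}2^{-i-2}\big(\one_{y=g_ix}+\one_{x=g_iy}\big),
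\end{equation}
and choose $p(x,x)\ge1/2$ so that the row sums are $1$. For $s\in\R$, let $P_s$ be the operator with kernel $p\rho^{\mathbf is}$. It is self-adjoint and
\begin{equation}\label{eq:Ps}
\langle(1-P_s)f,f\rangle=\frac12\int\sum_yp(x,y)\big|f(x)-\rho(x,y)^{\mathbf is}f(y)\big|^2\rd\mu(x).
\end{equation}
Hence $0\le P_s\le1$. By \eqref{eq:gap} and \eqref{eq:forms}, $1$ is a simple isolated eigenvalue of $P_0$. An operator $f\mapsto a\cdot(f\circ g)$ has norm $\operatorname{ess\,sup}|a(x)|\rho(x,gx)^{-1/2}$, so
\[ \|P_s-P_{s'}\|\le\sup_{t\in\R}e^{-|t|/2}|e^{\mathbf ist}-e^{\mathbf is't}|\le|s-s'|. \]

We claim that $\|P_s\|<1$ for $s\ne0$. Otherwise there are unit vectors $f_j$ for which \eqref{eq:Ps} tends to $0$. Then $\langle(1-P_0)|f_j|,|f_j|\rangle\to0$, so $|f_j|\to\one$ in $\rL^2$, and we may assume that $|f_j|=\one$. Since $p>0$ on $\cR$, we get $f_j(x)\overline{f_j(y)}\to\rho(x,y)^{\mathbf is}$ in measure. By (F2), $\rho(x,y)^{\mathbf is}=v(x)\overline{v(y)}$ for some $v:X\to\T$. The Maharam extension relates $(x,t)$ to $(y,t/\rho(x,y))$, so it leaves the nonconstant function $v(x)t^{-\mathbf is}$ invariant. This is impossible, because the Maharam extension of a type $\III_1$ relation is ergodic.

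By norm continuity there are $s_0>0$ and $r<1$ such that, for $|s|\le s_0$, the spectrum of $P_s$ consists of a subset of $[0,r]$ and the simple eigenvalue $\|P_s\|>r$. The corresponding eigenprojection $E_s$ tends to $E$ in norm as $s\to0$. Put $c_k=\int_{-s_0}^{s_0}\|P_s\|^k\rd s$. Then $c_k^{1/k}\to1$, and by the claim the probability measures $c_k^{-1}\|P_s\|^k\rd s$ on $[-s_0,s_0]$ converge to $\delta_0$.

Let $\varphi$ be a Schwartz function whose Fourier transform has compact support. Let $p^{(k)}$ be the kernel of $P_0^k$, and let $Q_k^\varphi$ be the operator with kernel $2\pi c_k^{-1}p^{(k)}\varphi(\log\rho)$. The cocycle identity shows that $P_s^k$ has kernel $p^{(k)}\rho^{\mathbf is}$. By Fourier inversion,
\begin{equation}\label{eq:LLT}
Q_k^\varphi=\frac1{c_k}\int\widehat\varphi(s)P_s^k\rd s\longrightarrow\Big(\int\varphi\Big)E\quad\text{in norm.}
\end{equation}
Indeed, the contribution of $|s|>s_0$ is exponentially small by the claim and compactness, and $\|P_s^k-\|P_s\|^kE_s\|\le r^k$ for $|s|\le s_0$.

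Choose $\varphi$ as above, even and nonnegative, with $\int\varphi=1$. After a dilation we may assume that $\psi(t)=t^2\varphi(t)/\eps^2$ has integral at most $\eta/4$. The Fourier transform of $\psi$ also has compact support, and $\varphi\le\psi$ outside $[-\eps,\eps]$. So restricting the kernel of $Q_k^\varphi$ to $\{|\log\rho|\le\eps\}$ changes the operator by at most $\|Q_k^\psi\|$. By \eqref{eq:LLT}, the restricted operator is within $\eta/2$ of $E$ for some $k$.

Finally, keep the diagonal of $p$ and only the terms $i\le M$ in \eqref{eq:p}. The $k$-th power of this kernel has bounded degree, is dominated by $p^{(k)}$, and converges to it in operator norm as $M\to\infty$. Using it in place of $p^{(k)}$, for large $M$, gives $Q$.
\end{proof}

\begin{lemma}\label{lem:inv}
For every $\eps>0$ there are involutions $j_1,\dots,j_M\in[\cR]$ of distortion at most $\eps$ such that $\Var(f)\le\frac{66}M\sum_i\|j_i(f)-f\|_2^2$ for all $f\in\rL^2(X,\mu)$.
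\end{lemma}

\begin{proof}
Assume that $\eps\le\log2$. Take $Q$ from Lemma \ref{lem:LLT} with $\eta=1/100$. Let $q$ be its kernel and $\Delta$ a bound for its degree. Put
\[ Y=\{Q\one\le2\},\qquad Z=Y\cap\{Q\one_Y\ge1/2\}. \]
Chebyshev's inequality gives $\mu(X\setminus Y)\le\eta^2$ and $\mu(Y\setminus Z)\le5\eta^2$. By (F1), there is an involution $j_0$ of distortion at most $\eps$ mapping $X\setminus Z$ into $Z$.

Subtracting a constant from $f$, we may assume that $\int_Yf\rd\mu=0$. Then
\begin{align*}
\cE(f)&:=\frac12\int_Y\sum_{y\in Y}q(x,y)|f(x)-f(y)|^2\rd\mu(x)\\
&=\int_Y(Q\one_Y)|f|^2\rd\mu-\langle Q(\one_Yf),\one_Yf\rangle\ge\tfrac12\|\one_Zf\|_2^2-\eta\|f\|_2^2 .
\end{align*}
Moreover $\|\one_{X\setminus Z}f\|_2^2\le2\|j_0(f)-f\|_2^2+4\|\one_Zf\|_2^2$. Therefore $\|f\|_2^2\le2\|j_0(f)-f\|_2^2+10\cE(f)+10\eta\|f\|_2^2$, and so
\[ \Var(f)\le3\|j_0(f)-f\|_2^2+12\,\cE(f). \]

Join distinct $x,y\in Y$ by $\lceil\Delta\max(q(x,y),q(y,x))\rceil$ edges. Since $q(y,x)\le2q(x,y)$, this multigraph has degree at most $5\Delta$. By (F4) it splits into $10\Delta$ involutions $j_i$, and $\sum_i\|j_i(f)-f\|_2^2\ge2\Delta\cE(f)$. Adding $\Delta$ copies of $j_0$ gives the required family, with $M=11\Delta$.
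\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:avg}]
Apply Lemma \ref{lem:inv} with distortion $\delta$. Put
\[ A=\frac12+\frac1{2M}\sum_iL_{j_i},\qquad B=1-\frac1{4M}\sum_i(1-L_{j_i})^*(1-L_{j_i}). \]
Each $L_{j_i}$ is within $O(\delta)$ of the unitary Koopman operator $U_i$ of $j_i$, which is self-adjoint. Hence $A$ and $B$ are both within $O(\delta)$ of the positive contraction $\frac12+\frac1{2M}\sum_iU_i$, with absolute implied constants. The operator $B$ is self-adjoint, fixes $\one$, and is at most $1-1/264$ on $\one^\perp$. For small $\delta$ we obtain
\[ \|A^k-E\|\le(1-1/264)^k+O_k(\delta). \]
Now $A^k$ is an average of operators $L_g$ with $\dis(g)\le k\delta$. It suffices to choose first $k$ large and then $\delta$ small.
\end{proof}

\section{Almost Ramanujan families}

The main result of this section is the following.

\begin{theorem}\label{thm:homog}
Let $\cR$ be strongly ergodic, $n\ge1$ and $\eps>0$. If $\cR$ is of type $\III_1$, there are $\theta_1,\dots,\theta_n\in[\cR]$ of distortion at most $\eps$ such that
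\begin{equation}\label{eq:homog}
\Big\|\sum_{k=1}^nL_{\theta_k}-nE\Big\|\le8\Phi(n).
\end{equation}
If $\cR$ is pmp, the same holds in $\cR^t$ for all sufficiently large $t$. In particular it holds in $\cR$ if the fundamental group of $\cR$ is nontrivial.
\end{theorem}

The proof uses the product from \cite{BT11}. We do not need an explicit construction, so independent random labels are enough. By \cite[Theorem 1.1]{MSS15}, for all $d\ge3$ and all $N$ there are $d$ permutation matrices on $\ell^2([N])$ whose average $H$ satisfies $\|H-J\|\le2/\sqrt d$, where $J$ is the projection onto the constants. We fix such matrices.

\begin{lemma}\label{lem:zigzag}
Let $d\ge4$, $s\ge2$, $D\ge1$ and $\eta=s^{-2}d^{-s}$. For every large $N$ there are maps $\ell_1,\dots,\ell_{s-1}:[N]\to[D]$ with the following property. Let $u_1,\dots,u_D$ be unitaries on a Hilbert space $K$ with $\|\frac1D\sum_au_a\|\le\eta$, and put $G_i=\bigoplus_{\omega\in[N]}u_{\ell_i(\omega)}$. Then, on $K\otimes\ell^2([N])$,
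\[ \|HG_1HG_2\cdots G_{j-1}H\|\le(j+2)(2/\sqrt d)^{j-1}\qquad(1\le j\le s). \]
\end{lemma}

\begin{proof}
Choose all values $\ell_i(\omega)$ independently and uniformly. For $i<i'$, consider
\[ W_{i,i'}=JG_iHG_{i+1}\cdots HG_{i'-1}J. \]
Expanding each $H$ writes $W_{i,i'}$ as an average of at most $d^s$ operators of the form
\[ \Big(\frac1N\sum_\omega u_{\ell_i(\sigma_i\omega)}\cdots u_{\ell_{i'-1}(\sigma_{i'-1}\omega)}\Big)\otimes J, \]
where the $\sigma_k$ are permutations that do not depend on the labels. In each such sum, the $N$ strings of labels are independent and uniform on $[D]^{i'-i}$. There are at most $s^2d^s$ sums in total. By the law of large numbers, for large $N$ we can fix the labels so that all their empirical distributions are within $\eta$ of uniform in $\ell^1$-norm. Then $\|W_{i,i'}\|\le\eta^{i'-i}+\eta\le2\eta$ for every admissible choice of the unitaries.

Put $r=2/\sqrt d\le1$ and write each of the $j$ factors $H$ as $J+(H-J)$. The terms containing at most one $J$ contribute at most $r^j+jr^{j-1}$. Group the remaining terms by the positions $i<i'$ of the first and last $J$. Each group sums to $W_{i,i'}$ multiplied on both sides by contractions. Together they contribute at most $s^2\eta\le r^{j-1}$.
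\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:homog}]
For $n=1$ take the identity. For $n\geq2$, let $s$ be the least integer with $2^{s^2}>n$, and put $d=2^s$ and $\eta=s^{-2}d^{-s}$. Write $n=\sum_{j=0}^{s-1}a_jd^j$ with $0\le a_j<d$.

Suppose first that $\cR$ is pmp. Fix $Y_0\subset X$ of measure $1/2$ and a family with spectral gap for $\cR|_{Y_0}$. For $Y\supset Y_0$, extend this family by the identity and add an involution of $Y$ mapping $Y\setminus Y_0$ into $Y_0$. The gap of the new family on $Y$ is bounded below independently of $Y$. A power of the associated lazy symmetric average gives $g_1,\dots,g_D\in[\cR|_Y]$ with $\|\frac1D\sum_aL_{g_a}-E\|\le\eta$, where $D$ does not depend on $Y$.

For large $t$, realize $\cR^t$ on $Y\times[N]$ with $N=\lceil t\rceil$, and take the labels of Lemma \ref{lem:zigzag}. The permutations of $[N]$ and the maps $(y,\omega)\mapsto(g_{\ell_i(\omega)}y,\omega)$ lie in the full group. Thus, with $u_a=L_{g_a}$, the operator $T_j=HG_1\cdots G_{j-1}H$ is the average of $L_\theta$ over a family of $d^j$ elements $\theta$. On $\C\one\otimes\ell^2([N])$ it equals $H^j$, and on the orthogonal complement the lemma applies. Hence $\|T_j-E\|\le(j+2)(2/\sqrt d)^{j-1}$.

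Take $a_j$ copies of the $j$-th family for each $j\ge1$, and $a_0$ copies of the identity. Since $a_jd^{j/2}\le\sqrt{dn}$, these $n$ elements satisfy
\begin{align*}
\Big\|\sum_kL_{\theta_k}-nE\Big\|&\le d+\sum_{j=1}^{s-1}(j+2)2^{j-1}d\sqrt n\\
&\le(s+1)2^{2s-1}\sqrt n\le\tfrac12\,8^s\sqrt n\le4\Phi(n).
\end{align*}
The last inequality holds because $(s-1)^2\le\log_2n$.

Now suppose that $\cR$ is of type $\III_1$. Take $g_1,\dots,g_D$ from Theorem \ref{thm:avg} with a small parameter $\delta$. Each $L_{g_a}$ is within $O(\delta)$ of the unitary Koopman operator of $g_a$, which moves $\one$ by $O(\delta)$. Composing with a small rotation, we find a unitary $u_a$ that fixes $\one$ and is within $O(\delta)$ of $L_{g_a}$. For small $\delta$, the average of the $u_a$ has norm at most $\eta$ on $\one^\perp$.

Perform the above construction on $X\times[N]$, for $N$ large. The bound $4\Phi(n)$ holds for the words in the $u_a$. Replacing $u_a$ by $L_{g_a}$ adds an error $O_n(\delta)$, independently of $D$ and $N$, because the $G_i$ are block diagonal. Transport the family to $X$ by an isomorphism of distortion at most $\delta$, given by (F1). This adds another error $O_n(\delta)$, and the final distortions are $O_n(\delta)$. We conclude by taking $\delta$ small.
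\end{proof}

If $\eps\le1/n$, then expanding $\sum_k\|\theta_k(f)-f\|_2^2$ for $f$ of mean zero shows that the family in \eqref{eq:homog} satisfies
\begin{equation}\label{eq:homgap}
\gap(\theta_1,\dots,\theta_n)\ge n+ne^{-\eps}-16\Phi(n)\ge2n-17\Phi(n).
\end{equation}
We fix an absolute constant $n_0$ with $2n_0-17\Phi(n_0)\ge3$. By \eqref{eq:forms}, the corresponding family satisfies
\begin{equation}\label{eq:n0}
\Var(f)\le\sum_{k=1}^{n_0}\cE_{\theta_k}(f).
\end{equation}

\begin{lemma}\label{lem:two}
Let $\theta_1,\dots,\theta_m\in[\cR]$ be $\mu$-bounded, with $\Var\le\kappa\sum_i\cE_{\theta_i}$. On $X\times\Z/m\Z$, put $\sigma(x,i)=(x,i+1)$ and $\tau(x,i)=(\theta_ix,i)$. Then $\gap(\sigma,\tau)\ge m^{-2}(1+8\kappa m)^{-1}$.
\end{lemma}

\begin{proof}
Given $f$, put $F=\frac1m\sum_i\sigma^i(f)$. Then $F$ depends only on $x$, and $\|f-F\|_2\le m\|\sigma(f)-f\|_2$. By \eqref{eq:forms},
\[ \Var(F)\le\kappa m\,\cE_\tau(F)\le2\kappa m\|\tau(f)-f\|_2^2+8\kappa m\|f-F\|_2^2 . \]
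The lemma follows from $\Var(f)=\Var(F)+\|f-F\|_2^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A} for $\lambda=1$, and of Theorem \ref{thm:B}]
The upper bound in (ii) is Lemma \ref{lem:AB}, and the lower bound is \eqref{eq:homgap}. For (i), apply Lemma \ref{lem:two} to \eqref{eq:n0}. In type $\III_1$, transport the resulting pair to $X$ by (F1). All distortions can be made arbitrarily small, which gives (iii). In the pmp case, start from $\cR^{t/n_0}$, so that the pair lies in $[\cR^t]$. If the fundamental group is nontrivial, then $\cR\cong\cR^t$ for arbitrarily large $t$.
\end{proof}

\section{Arbitrary measures in type $\III_\lambda$}

In this section $\cR$ is strongly ergodic of type $\III_\lambda$ with $0<\lambda<1$. A periodic measure stays periodic when multiplied by a $\lambda^\Z$-valued function. By (F3), we can therefore write $\mu=h\nu$, where $\nu$ is a periodic probability measure and $\lambda\le h\le1/\lambda$. Again by (F3), Theorem \ref{thm:homog} applies to every restriction of $\cR_\nu$.

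\begin{proof}[Proof of Theorem \ref{thm:A}\,{\rm(i)}]
At the price of a factor $2$ in the gap, we may assume that $h$ takes finitely many values. Let $m=n_0+1$. Split each level set of $h$ into $m$ parts of equal measure and identify them using $\cR_\nu$. This writes $(X,\mu)$ as $X'\times\Z/m\Z$, where $X'$ satisfies the same assumptions as $X$. By Lemma \ref{lem:two}, it is enough to find $m$ bounded elements on $X'$ with $\Var\le5\lambda^{-1/2}\sum_i\cE_{\theta_i}$. We rename $X'$ as $X$.

Let $X_a$ be the level sets of $h$, and $p_a=\mu(X_a)$. Given $f$, let $F$ be the function equal on each $X_a$ to the mean $F_a$ of $f$ on $X_a$. Applying \eqref{eq:n0} on each $X_a$ gives $\mu$-preserving $\theta_1,\dots,\theta_{n_0}$ such that, for all $f$,
\[ \|f-F\|_2^2\le\sum_{k=1}^{n_0}\cE_{\theta_k}(f). \]

Partition $X_a$ into sets $X_{ab}$ of measure $p_ap_b$. For $a\ne b$, there is $k\in\Z$ such that $\lambda^k\,h|_{X_b}/h|_{X_a}$ lies in $[\lambda^{1/2},\lambda^{-1/2}]$. By (F3), we can match a subset of $X_{ab}$ with a subset of $X_{ba}$, with constant derivative, so that both subsets have measure at least $\sqrt\lambda\,p_ap_b$. These matchings form a $\mu$-bounded involution $\theta_m$ with
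\[ \cE_{\theta_m}(F)\ge\sqrt\lambda\sum_{a,b}p_ap_b|F_a-F_b|^2=2\sqrt\lambda\Var(F). \]
Using \eqref{eq:forms}, we conclude that
\[ \Var(f)\le\|f-F\|_2^2+\lambda^{-1/2}\big(\cE_{\theta_m}(f)+4\|f-F\|_2^2\big)\le5\lambda^{-1/2}\sum_{i=1}^m\cE_{\theta_i}(f).\qedhere \]
\end{proof}

For (ii), a direct comparison of $\mu$ with $\nu$ would lose a constant factor in the main term $2n$. We avoid this by building the family in blocks, each of which corrects the imbalance left by the previous ones.

\begin{proof}[Proof of Theorem \ref{thm:A}\,{\rm(ii)}]
The upper bound is Lemma \ref{lem:AB}. Put $C=2/\lambda$.

\emph{Step 1: one block.} Fix an integer $a\ge1$ and a measurable set $A\subset X$. Take $g_1,\dots,g_a\in[\cR_\nu]$ satisfying \eqref{eq:homog} on $\rL^2(X,\nu)$. The probability measure $\mu_1=\frac1a\sum_k(g_k)_*\mu$ satisfies $\lambda\nu\le\mu_1\le\lambda^{-1}\nu$. Put
\[ \mu_2=Z^{-1}(2C^2\one_A+\one_{X\setminus A})\mu, \]
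where $Z\in[1,2C^2]$ is the normalizing constant. By (F1), there is $\alpha\in[\cR]$ with $C^{-1}\mu_2\le\alpha_*\mu_1\le C\mu_2$. Write $\alpha_*\mu_1=w\mu$ and $v=2C/Z\in[1/C,2C]$. Then
\begin{equation}\label{eq:w}
w\ge v\text{ on }A,\qquad w\le v/2\text{ on }X\setminus A,\qquad w\le2C^3 .
\end{equation}
The elements $\theta_k=(\alpha g_k)^{-1}$ are $\mu$-bounded, and $\sum_k\|\theta_k(f)\|_2^2=a\int w|f|^2\rd\mu$. If $\mu(f)=0$, then $\nu(hf)=0$. So the adjoint of \eqref{eq:homog} gives
\[ \Big|\sum_k\langle\theta_k(f),f\rangle\Big|\le8\Phi(a)\|f\circ\alpha\|_{\rL^2(\nu)}\|hf\|_{\rL^2(\nu)}\le8C^3\Phi(a)\|f\|_2^2 . \]
Therefore, for $f$ of mean zero,
\begin{equation}\label{eq:block}
\sum_{k=1}^a\|\theta_k(f)-f\|_2^2\ge\int\big(a+aw-16C^3\Phi(a)\big)|f|^2\rd\mu .
\end{equation}

\emph{Step 2: balancing.} Suppose that blocks with sizes $a_i$ and densities $w_i$ have been chosen. Put $M=n-\sum_ia_i$ and $z=n-\sum_ia_iw_i$, so that $\mu(z)=M$. We maintain the condition that $z$ takes its values in an interval $[t-\beta,t+\beta]$ with $2\beta=M/(2C)$. It holds initially, when $z=n$.

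If $M\ge8C^4$, add a block with $a=\lfloor M/(8C^4)\rfloor$ and $A=\{z>t\}$. Then $av\le2C^3a\le\beta$. Using \eqref{eq:w} separately on $A$ and on its complement, we get
\[ t-\beta-av/2\le z-aw\le t+\beta-av . \]
This interval has length $2\beta-av/2\le(M-a)/(2C)$, so the condition is preserved.

We stop when $M<8C^4$ and complete the family with $M$ copies of the identity. At that point $z\le2M$. Summing \eqref{eq:block} over the blocks gives
\[ \gamma_n(\cR,\mu)\ge2n-3M-16C^3\sum_i\Phi(a_i). \]
Each step multiplies $M$ by at most $1-1/(16C^4)$. Hence $\sum_i\sqrt{a_i}=O_\lambda(\sqrt n)$, and $\sum_i\Phi(a_i)=O_\lambda(\Phi(n))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}\,{\rm(iv)}]
Let $\mu'$ be the probability measure proportional to $(\one_A+\sqrt\lambda\,\one_{X\setminus A})\nu$, where $A$ is chosen so that $\mu'(A)=1/2$. Its cocycle $\rho'$ takes values in $\lambda^{1/2+\Z}$ on pairs having exactly one point in $A$. Let $\theta_1,\dots,\theta_n$ be $\mu'$-bounded and $\theta_0=\mathrm{id}$. Put
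\[ B=\{x\mid\rho'(x,\theta_i\theta_k^{-1}x)\ge\lambda^{-1/2}\text{ for some }0\le i,k\le n\}. \]
Markov's inequality gives $\mu'(B)\le(n+1)^2\sqrt\lambda$. Since every gap is at most $2n$, we may assume that $(n+1)^2\sqrt\lambda\le1/4$.

For $y\in X$, let $\pi(y)$ be the first point among $\theta_0y,\dots,\theta_ny$ that maximizes $\rho'(y,\cdot)$. Put $f=\one_A\circ\pi$. If $x\notin B$ and $y=\theta_k^{-1}x$, then $1\le\rho'(x,\pi(y))<\lambda^{-1/2}$, and so $f(y)=\one_A(x)$. Thus $\theta_k(f)=f=\one_A$ outside $B$. It follows that $\Var(f)\ge3/16$ and $\sum_k\|\theta_k(f)-f\|_2^2\le n\mu'(B)$, which proves the bound.
\end{proof}

\section{Non-invariant measures in type $\II$}

\begin{proof}[Proof of Theorem \ref{thm:C}]
(i) $\Rightarrow$ (ii). Applying \eqref{eq:gap} to indicator functions gives strong ergodicity. Let $L$ bound the distortions of the family, and let $f=\one_{\{u<t\}}$. Since $\rho(x,y)=e^{u(y)-u(x)}$, the functions $\theta_k(f)$ and $f$ agree outside $\{|u-t|\le L\}$. So \eqref{eq:gap} gives \eqref{eq:tail} with $C=2n\kappa$.

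(ii) $\Rightarrow$ (i). Rescale $m$ so that $0$ is a median of the law of $u$ under $\mu$ and belongs to its support. Fix $\ell>2L$ and put $X_j=\{(j-\frac12)\ell\le u<(j+\frac12)\ell\}$ for $j\in\Z$. Then $\mu(X_0)>0$, and we may assume that $C\ge1/\mu(X_0)$. We treat the indices $j\ge0$; the negative ones are handled in the same way.

Condition \eqref{eq:tail} at $t=j\ell$ gives $\sum_{i>j}\mu(X_i)\le C\mu(X_j)$ for $j\geq1$, and this also holds for $j=0$. Hence the tail sums decay by a factor $\beta=C/(1+C)$ at each step. Give $X_j$ the measure $m_j=e^{j\ell}m|_{X_j}$, which agrees with $\mu$ up to a factor $e^{\pm\ell/2}$, and let $b_j$ be its total mass. With $B=(1+C)e^\ell$, we have
\begin{equation}\label{eq:decay}
b_i\le B\beta^{i-j}b_j\qquad(i\ge j\ge0).
\end{equation}
If some $X_j$ is null, so are all the later ones, and we discard them.

Choose an integer $K$ so large that $\delta=e^\ell/K$ satisfies $\beta+B\delta<1$. For $j\ge1$, put $p_j=\lceil Km(X_j)/m(X_{j-1})\rceil$. These integers are bounded, by \eqref{eq:decay}. Cut $X_j\times[K]$ into $p_j$ pieces of measure at most $m(X_{j-1})$, and embed each piece in $X_{j-1}$ using ergodicity. We obtain maps $\psi_{j,1},\dots,\psi_{j,K}:X_j\to X_{j-1}$, with graphs in $\cR$, under which each point has at most $p_j$ preimages in total. The operator
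\[ S_j:\rL^2(X_{j-1},m_{j-1})\to\rL^2(X_j,m_j),\qquad S_jf=\frac1K\sum_kf\circ\psi_{j,k}, \]
then satisfies $\|S_j\|^2\le e^\ell p_j/K\le b_j/b_{j-1}+\delta$. Expand a product of these bounds. A term containing $k$ factors $\delta$ has at most $k+1$ runs of consecutive ratios, and \eqref{eq:decay} applies to each run. Therefore
\[ \|S_i\cdots S_{j+1}\|^2\le B(\beta+B\delta)^{i-j}. \]

Let $f\in\rL^2(X,\mu)$. Subtracting a constant, assume that $\int_{X_0}f\rd m=0$. Put $f_j=f|_{X_j}$, $e_0=f_0$ and $e_j=f_j-S_jf_{j-1}$ for $j\geq1$. Then $f_i=\sum_{j=0}^iS_i\cdots S_{j+1}e_j$. By Young's convolution inequality,
\[ \sum_{i\ge0}\|f_i\|^2\le C'\sum_{j\ge0}\|e_j\|^2, \]
where $C'$ does not depend on $f$.

It remains to bound the right-hand side by the right-hand side of \eqref{eq:gap} for a suitable family. For $\|e_0\|^2$, apply \cite[Theorem A]{HMV17} to the finite measure preserving relation $\cR|_{X_0}$, and extend the family by the identity. These extensions are $\mu$-bounded. For $j\ge1$,
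\[ \|e_j\|^2\le e^{\ell/2}\int_{X_j}\max_k|f(x)-f(\psi_{j,k}x)|^2\rd\mu(x). \]
The pairs $\{x,\psi_{j,k}x\}$, over all $j$ and $k$, form a graph of bounded degree, and $u$ varies by at most $2\ell$ along each edge. By (F4), this graph is a union of finitely many $\mu$-bounded involutions. These control $\sum_{j\geq1}\|e_j\|^2$.
\end{proof}

\section{Failure of the Ramanujan bound}\label{sec:ram}

We now prove Theorem \ref{thm:D}. The bound in (i) decreases with $p$, so we may assume that $p=2^{k+1}$ with $k\ge1$. Let $\Gamma=\F_2$, with free generators $a$ and $b$. The \emph{gap} of an orthogonal representation of $\Gamma$ is the infimum of $\|a\xi-\xi\|^2+\|b\xi-\xi\|^2$ over unit vectors $\xi$. For the regular representation it is $4-2\sqrt3$ \cite{Ke59}.

Let $\cC$ be the class of free pmp actions of $\Gamma$ whose Koopman representation on functions of mean zero has gap at least $2^{-k}(4-2\sqrt3)$. It contains the Bernoulli actions and is closed under inverse limits of sequences. An element $x\mapsto c(x)x$ of the full group of a free action lifts to every extension by the same formula.

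\begin{lemma}\label{lem:plant}
Let $X\in\cC$, and let $\theta_1,\dots,\theta_n$ be elements of its full group defining a free action of $\F_n$. Put $q=2n-1$ and let $q^{-1/2}<t<q^{-1/p}$. Then $X$ has an extension $Y\in\cC$ on which the lifted family has gap at most $2n-qt-1/t$.
\end{lemma}

\begin{proof}
Put $\phi(x,y)=t^{|w|}$ if $y=w(\theta)x$ with $w\in\F_n$, and $\phi(x,y)=0$ otherwise. This kernel is positive definite on each $\Gamma$-orbit \cite{Ha79}, and $\sup_x\sum_y\phi(x,y)^p<\infty$. Let $H_x$ be the real Hilbert space spanned by vectors $(\xi_y)_{y\in\Gamma x}$ with Gram matrix $\phi$. It depends only on the orbit of $x$.

Let $Y=X\times\R^\Gamma$, where the fibre over $x$ carries the centred Gaussian measure with covariance $(\phi(gx,hx))_{g,h}$. The formula $g(x,\omega)=(gx,(\omega_{hg})_h)$ defines a pmp extension of $X$. By the Wiener chaos decomposition, $\rL^2(Y)\ominus\rL^2(X)$ embeds equivariantly in $\bigoplus_{j\ge1}\rL^2(X,H^{\otimes j})$, where $\Gamma$ acts on sections by translation.

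We check that $Y\in\cC$. For fields $K$ and $K'$ of this kind, view a section of $K\otimes K'$ as a field of Hilbert--Schmidt operators $T$. The map $T\mapsto(TT^*)^{1/2}$ takes values in sections of $K\otimes K$. It is equivariant, preserves norms, and is $\sqrt2$-Lipschitz \cite{AY81}. So the gap of $\rL^2(X,K\otimes K')$ is at least half the gap of $\rL^2(X,K\otimes K)$. After $k$ iterations, it suffices to show that $\rL^2(X,H^{\otimes2^k})$ is weakly contained in the regular representation.

The sections $x\mapsto\one_B(x)\,\xi_{g_1x}\otimes\cdots\otimes\xi_{g_{2^k}x}$ form a total set. The diagonal coefficient of such a section at $g$ is bounded by $\int\prod_i\phi(g_igx,g_ix)\rd\mu(x)$. By the inequalities of Jensen and H\"older, this is square summable in $g$, since $p=2\cdot2^k$. So each of these sections generates a subrepresentation of the regular representation. This proves that $Y\in\cC$.

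Let $A=\sum_i(L_{\theta_i}+L_{\theta_i}^*)$ on $\rL^2(Y)$, and let $A_j$ be the sum of the $L_{w(\theta)}$ over $|w|=j$. Then $A_j=P_j(A)$ for polynomials satisfying $P_{j+1}(x)=xP_j(x)-qP_{j-1}(x)$ when $j\ge2$. For $z>\sqrt q$, this recursion gives $P_j=O(jz^j)$ uniformly on $[-z-q/z,\,z+q/z]$.

The function $f(x,\omega)=\omega_e$ has mean zero and satisfies $\langle L_{w(\theta)}f,f\rangle=t^{|w|}$. Thus $\langle A_jf,f\rangle\ge(qt)^j$, and the spectral measure of $A$ at $f$ is not supported in the above interval when $z<qt$. Its moments are nonnegative, so its support contains a point at least $qt+1/t$. The lemma follows, because $\sum_i(1-L_{\theta_i})^*(1-L_{\theta_i})=2n-A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
We follow the usual construction of existentially closed structures in model theory. Let $X\in\cC$, let $c:X\to\Gamma^n$ be measurable, and let $\gamma\geq0$ be rational. For an extension $Y$ of $X$, regard $c$ as a function on $Y$ and put
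\[ v(Y,c,\gamma)=\sup_{f:Y\to[-1,1]}\Big(\gamma\Var(f)-\sum_{i=1}^n\int_Y|f(c_i(y)y)-f(y)|^2\rd y\Big). \]
This number lies in $[0,\gamma]$ and does not decrease under further extensions. It changes by at most $4n\mu\{c\ne c'\}$ when $c$ is replaced by $c'$.

We build a tower $X_1\leftarrow X_2\leftarrow\cdots$ in $\cC$, starting from a Bernoulli action. For every $j$ and $n$, fix a countable set of maps $X_j\to\Gamma^n$ that is dense for convergence in measure. Schedule the resulting pairs $(c,\gamma)$ so that each is treated at infinitely many stages $i\ge j$. At stage $i$, choose an extension $X_{i+1}\in\cC$ of $X_i$ for which $v(X_{i+1},c,\gamma)$ is within $1/i$ of the supremum over all extensions of $X_i$ in $\cC$.

Let $X\in\cC$ be the inverse limit and $\cR$ its orbit relation. An extension $Y\in\cC$ of $X$ extends every $X_i$. Hence
\begin{equation}\label{eq:ec}
v(Y,c,\gamma)=v(X,c,\gamma)
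\end{equation}
for all scheduled pairs. By density, this holds for every measurable $c:X\to\Gamma^n$.

(i) Write $\theta_i(x)=c_i(x)x$. If $\gamma\le\gap(\theta_1,\dots,\theta_n)$, then $v(X,c,\gamma)=0$. By \eqref{eq:ec}, the lifted family has gap at least $\gamma$ on every extension in $\cC$. Lemma \ref{lem:plant} gives $\gamma\le2n-qt-1/t$. Now let $t$ tend to $q^{-1/p}$.

(ii) Suppose that the gap is at least $2n-2\sqrt q$. By Lemma \ref{lem:AB}, almost every Schreier graph of the action of $\F_n$ defined by the $\theta_i$ has norm at most $2\sqrt q$, which is the norm of the Cayley graph. Kesten's theorem for invariant random subgroups \cite{AGV14} states that in this situation almost every stabilizer is amenable. The nontrivial amenable subgroups of $\F_n$ are cyclic. There are countably many of them and each has infinitely many conjugates, so they carry no mass for a conjugation invariant probability measure. The action is therefore free. This contradicts (i), because $q^{1/p}+q^{1-1/p}>2\sqrt q$.
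\end{proof}

\end{document}
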